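\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\raggedbottom
\title[Fast reaction limits without segregation]{Fast reaction limits for all positive reaction exponents and overlapping initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fast reaction limit of a system with one diffusing and one immobile component and four reaction exponents. The exponents are arbitrary positive numbers, and the continuous nonnegative initial data may overlap. We prove strong convergence of both components and identify their limits. This extends a classification by Tsukamoto, which concerns segregated data and exponents at least one, and settles the case left open there: in the critical regime, the immobile component survives intact wherever the diffusing one has not arrived. For overlapping data we need a nondegeneracy condition in one range of exponents. We show that convergence can fail without it, for every choice of exponents in that range. This characterizes the exponents for which the limit exists for all such data.
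\end{abstract}
\maketitle

\section{Introduction}

Two substances that consume each other very rapidly cannot coexist for long. They first separate, and the later evolution depends on what happens where they meet. Fast reaction limits describe these two stages.

Let $\Omega\subset\mathbb R^N$ be a bounded domain of class $C^2$. We study the limit $k\to\infty$ of
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^{m_1}v_k^{m_2},\\
\partial_tv_k=-ku_k^{m_3}v_k^{m_4},
\end{cases}
\qquad m_1,m_2,m_3,m_4>0,
\end{equation}
with the homogeneous Dirichlet or Neumann condition for $u_k$.

When the two reaction terms are proportional, the limit is a Stefan problem. This theory goes back to Hilhorst, van der Hout and Peletier \cite{HHP96,HHP97}; see also \cite{EHHP,Mu}. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} varied one exponent in \eqref{eq:sys} at a time and found that the interface may vanish, move or stay at rest. Hayashi \cite{Ha} obtained the same three behaviors from particle systems. Tsukamoto treated further exponents \cite{TsD,TsS,TsV} and discovered a regime in which the limit equation has a memory term \cite{TsP}.

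The closest earlier result is Tsukamoto's classification \cite[Theorem~1.1]{Ts}. It identifies the limit of $u_k$ in terms of
\[
\delta=m_1-m_3,\qquad \sigma=m_2-m_4+1,
\]
provided that all $m_i\ge1$ and that the data are segregated, that is, $u_0v_0=0$. For $\sigma=0$ and $0<\delta<1$, the limit of $v_k$ in the uninvaded region is explicitly left undetermined there.

Here we determine that limit and treat all positive exponents and overlapping data. For $\delta<1$ the limit of $v_k$ is given by a single formula, valid for every $\sigma$. Overlapping data produce an initial layer, as they do in competition--diffusion systems \cite{Na,Wa}. However, the problem does not reduce to the segregated one after the layer. A vanishing residue of either component can change the limit, and it can even prevent convergence. We prove that
\begin{equation}\label{eq:dich}
\begin{gathered}
(u_k(t),v_k(t))\text{ converges in $L^1$ for all $t>0$ and all data}\\
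\Longleftrightarrow\quad \sigma\le0,\ \text{ or }\ \delta=0,\ \text{ or }\ \delta\ge1.
\end{gathered}
\end{equation}

We turn to the precise setting. The data satisfy
\begin{equation}\label{eq:data}
u_0,v_0\in C(\Ob),\qquad u_0,v_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and $u_0=0$ on $\partial\Omega$ in the Dirichlet case. Let $S(t)$ be the heat semigroup for the chosen boundary condition, and let $X$ be $H_0^1(\Omega)$ or $H^1(\Omega)$ accordingly. We write
\[
\begin{gathered}
m=m_3,\qquad q=m_4-1,\qquad D=\{x\in\Omega:v_0(x)>0\},\qquad \Omega_T=\Omega\times(0,T),\\
R_k=ku_k^{m_1}v_k^{m_2},\qquad A_w(x,t)=\int_0^tw(x,s)^m\,ds,\qquad A_k=A_{u_k}.
\end{gathered}
\]
Let $\Theta(b,a)$ be the nonnegative solution of $\partial_a\Theta=-\Theta^{m_4}$ with $\Theta(b,0)=b$. For $b>0$ it equals $(b^{-q}+qa)_+^{-1/q}$ if $q\ne0$ and $be^{-a}$ if $q=0$. A solution of \eqref{eq:sys} is a nonnegative pair in $C(\Ob\times[0,\infty))$ with
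\begin{equation}\label{eq:mild}
u_k(t)=S(t)u_0-\int_0^tS(t-s)R_k(s)\,ds,\qquad v_k=\Theta(v_0,kA_k).
\end{equation}
Solutions exist by truncation, Schauder's theorem and the maximum principle. Since $R_k$ is bounded, $u_k\in W^{2,1}_r(\Omega\times(\tau,T))$ for $0<\tau<T$ and $r<\infty$. We do not need uniqueness: for each $k$, the pair $(u_k,v_k)$ is any solution.

The initial layer is described by the nonnegative solution $(U,V)(x,s)$ of
\begin{equation}\label{eq:ode}
\partial_sU=-U^{m_1}V^{m_2},\qquad \partial_sV=-U^{m_3}V^{m_4},\qquad (U,V)|_{s=0}=(u_0,v_0).
\end{equation}
This solution is unique, since it stays constant once a component vanishes. Hence it is continuous in $(x,s)$. As $s\to\infty$ it decreases to a pair $(\hu,\hv)$ with $\hu\hv=0$, which equals $(u_0,v_0)$ where $u_0v_0=0$. Put
\[
P(y)=\frac{y^{1-\delta}}{1-\delta},\qquad Q(y)=\frac{y^\sigma}{\sigma},
\]
with $P=\log$ if $\delta=1$ and $Q=\log$ if $\sigma=0$. Then $P(U)-Q(V)$ is conserved while $UV>0$. On $\{u_0v_0>0\}$ this gives
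\begin{equation}\label{eq:hat}
\begin{array}{lll}
\delta<1,\ \sigma>0:& P(\hu)=(P(u_0)-Q(v_0))_+,& Q(\hv)=(Q(v_0)-P(u_0))_+,\\[2pt]
\delta\ge1,\ \sigma>0:& P(\hu)=P(u_0)-Q(v_0),& \hv=0,\\[2pt]
\delta<1,\ \sigma\le0:& \hu=0,& Q(\hv)=Q(v_0)-P(u_0),\\[2pt]
\delta\ge1,\ \sigma\le0:& \hu=0,& \hv=0.
\end{array}
\end{equation}
Here $\hu>0$ in the second line and $\hv>0$ in the third. The function $\hu$ is continuous on $\Ob$ if $\sigma>0$, and $\hv$ is continuous if $\delta<1$.

Besides the heat equation, three limiting problems occur, as in \cite{Ts}. The first is the Stefan problem
\begin{equation}\label{eq:stefan}
\partial_tE=\Delta E_+,\qquad E(0)=u_0-Q(v_0).
\end{equation}
We require $E\in L^\infty(\Omega_T)$ and $E_+\in L^2(0,T;X)$ for all $T$, and read the equation in $X'$. There is at most one such solution, by the classical $H^{-1}$ argument; see \cite[Section~3]{Ts}.

The second is the heat equation outside a fixed open set. Let
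\[
D_*=\begin{cases}\{x\in\Omega:\hv(x)>0\}&\sigma>0,\ \delta<0,\\ D&\sigma\le0,\end{cases}
\qquad X_*=\{\phi\in X:\phi=0\text{ a.e. in }D_*\}.
\]
We denote by $H_*$ the unique function that lies in $L^2(0,T;X_*)$ for all $T$ and satisfies
\begin{equation}\label{eq:fixed}
\int_\Omega(H_*(t)-\hu)\phi\,dx+\int_0^t\!\!\int_\Omega\nabla H_*\cdot\nabla\phi\,dx\,ds=0
\qquad(\phi\in X_*,\ \text{a.e. }t>0).
\end{equation}
It is the variational solution \cite{LM} whose initial value is the orthogonal projection of $\hu$ onto the $L^2$ closure of $X_*$.

The third is the memory problem
\begin{equation}\label{eq:memory}
\begin{gathered}
\partial_tw=\Delta w-\mathcal F[w],\qquad
\mathcal F[w]=\ind{D}\ind{\{A_w>0\}}\frac{w^{m_1}}{m_2A_w},\\
\|(w(t)-\hu)_+\|_2\to0\quad\text{as }t\downarrow0.
\end{gathered}
\end{equation}
A weak solution is a function $w\ge0$ such that, for $0<\tau<T$,
\[
w\in L^\infty(\Omega_T)\cap L^2(0,T;X)\cap H^1(\tau,T;L^2(\Omega)),\qquad \mathcal F[w]\in L^1(\Omega_T),
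\]
the equation holds against bounded test functions in $L^2(\tau,T;X)$, and the initial condition holds.

Finally, for $\sigma>0$ and $\delta<1$, we consider the compact set
\[
\Gamma=\overline{\{u_0v_0>0\}}\cap\{P(u_0)=Q(v_0)\},
\]
on which neither component survives the layer. We use the following conditions.
\begin{enumerate}
\item[(H1)] If $\sigma>0$ and $0<\delta<1$, then $\hu\not\equiv0$ or $\Gamma=\emptyset$.
\item[(H2)] If $\sigma>0$ and $\delta<0$, then the elements of $X_*$ that vanish near $\Gamma$ are dense in $X_*$.
\end{enumerate}
Both hold for segregated data, for which $\Gamma=\emptyset$. Condition (H2) also holds if $D_*$ has positive upper density at each point of $\Gamma$; see the end of Section~\ref{sec:pos}.

Our classification reads as follows.

\begin{theorem}\label{thm:main}
Let $m_1,\dots,m_4>0$, and assume \eqref{eq:data}, \textup{(H1)} and \textup{(H2)}. Then $u_k(t)\to u(t)$ and $v_k(t)\to v(t)$ in $L^r(\Omega)$ for all $t>0$ and $1\le r<\infty$, with the following limits.
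\begin{enumerate}
\item[(i)] For $\sigma>0$ and $\delta>0$, we have $u(t)=S(t)\hu$.
\item[(ii)] For $\sigma>0$ and $\delta=0$, we have $u=E_+$.
\item[(iii)] For $\sigma<0$, for $\delta<0$, and for $\sigma=\delta=0$, we have $u=H_*$.
\item[(iv)] For $\sigma=0$ and $\delta>0$, the limit $u$ is a weak solution of \eqref{eq:memory} and dominates every other one. Also $R_k\to\mathcal F[u]$ in $L^1(\Omega\times(\tau,T))$ for $0<\tau<T$.
\end{enumerate}
In all cases,
\begin{equation}\label{eq:v}
v=\begin{cases}
\hv\,\ind{\{A_u=0\}}&\delta<1,\\
V_*&\delta=1,\ \sigma<0,\\
0&\text{otherwise},
\end{cases}
\end{equation}
where $V_*$ is given by Theorem~\ref{thm:star}. Both convergences are uniform for $t$ in compact subsets of $(0,\infty)$, except possibly that of $v_k$ when $\delta=1$, $\sigma<0$ and $|D\cap\partial\{u_0>0\}|>0$.
\end{theorem}

Condition (H1) is used only for $v_k$, and (H2) only for $u_k$. In (iv), $u(t)\to\hu$ in $L^2(\Omega)$ as $t\downarrow0$ whenever $|\partial D\cap\{u_0>0\}|=0$. For segregated data, the convergence of $u_k$ is uniform down to $t=0$, and so is that of $v_k$ if $v(0+)=v_0$.

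The borderline limit has the following description.

\begin{theorem}\label{thm:star}
Let $\delta=1$ and $\sigma<0$. Then $W_k=k^{1/m}u_k$ increases with $k$ to a function $W_*:\Omega\times(0,\infty)\to(0,\infty]$, and $v_k$ decreases to $V_*=\Theta(v_0,A_{W_*})$, where $\Theta(b,\infty)=0$. For $t>0$ we have $V_*=0$ on $\{u_0>0\}$ and $0<V_*<v_0$ on $D_0=D\setminus\supp u_0$. On $D_0\times[0,\infty)$ the convergence is locally uniform, and $(W_*,V_*)$ solves the equations \eqref{eq:sys} with $k=1$ and initial value $(0,v_0)$.
\end{theorem}

The next theorem contains the answer to the question left open in \cite{Ts}, which is the case $\sigma=0$, $0<\delta<1$, $\hv=v_0$.

\begin{theorem}\label{thm:zero}
Let $\sigma\le0$ and $\delta<1$. For $t>0$, let $Z(t)$ be the largest open subset of $D$ on which $A_u(t)=0$ a.e. Then $A_u(t)>0$ a.e. in $D\setminus Z(t)$. The set $\mathcal Z=\{(x,t):t>0,\ x\in Z(t)\}$ is open, $\bigcup_{t>0}Z(t)=D$, and $v_k\to\hv$ locally uniformly in $\mathcal Z$.
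\end{theorem}

Conditions (H1) and (H2) cannot be omitted for any of the exponents to which they apply.

\begin{theorem}\label{thm:fail}
Let $\sigma>0$, $\delta<1$ and $\delta\ne0$. For every $\Omega$ and either boundary condition there are nonnegative $u_0,v_0\in C_c(\Omega)$ and a ball $B\Subset\Omega$ with the following property. For every choice of solutions, the quantity
\[
J_k=\int_Bv_k(x,1)\,dx\quad(\delta>0),\qquad J_k=\int_Bu_k(x,1)\,dx\quad(\delta<0)
\]
has no limit as $k\to\infty$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:fail} give \eqref{eq:dich}. The failure occurs even for Lipschitz reactions, for instance for the exponents $(3/2,1,1,1)$ and $(1,1,2,1)$. We do not claim that (H1) and (H2) are necessary for each individual datum. Nor do we prove uniqueness for \eqref{eq:memory}. For $\delta\ge1$ and data with separated supports, uniqueness among positive solutions is shown in \cite[Theorem~1.2]{TsP}.

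Section~\ref{sec:common} contains the energy estimates, a comparison lemma and the analysis of the initial layer. Section~\ref{sec:pos} deals with $\sigma>0$. Section~\ref{sec:neg} deals with $\sigma\le0$ and finishes the proofs of Theorems~\ref{thm:main}--\ref{thm:zero}. The counterexamples are built in Section~\ref{sec:fail}.

\section{Common estimates and the initial layer}\label{sec:common}

Fix $M\ge1$ with $u_0,v_0\le M$. Then $u_k(t)\le S(t)u_0\le M$, and $v_k\le M$ is nonincreasing in time. It therefore suffices to prove all convergence statements for $r=1$. The letters $C$ and $c$ stand for positive constants that do not depend on $k$, unless $k$ has been fixed. For barriers we use the class
\[
\mathcal D=\Bigl\{\psi\in\bigcap_{r<\infty}W^{2,r}(\Omega):\ \Delta\psi\in L^\infty(\Omega),\ \partial_\nu\psi=0\Bigr\}.
\]
It is stable under composition with smooth functions. It is dense in $C(\Ob)$, as one sees by applying the Neumann heat semigroup.

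The first lemma is \cite[Lemma~2.1]{Ts}. We check that its proof applies here.

\begin{lemma}\label{lem:energy}
For every $\tau>0$,
\begin{equation}\label{eq:energy}
\int_0^\infty\!\!\int_\Omega(R_k+|\nabla u_k|^2)\le C,\qquad
\|\nabla u_k(\tau)\|_2^2+\int_\tau^\infty\|\partial_tu_k\|_2^2\,dt\le\frac C\tau,
\end{equation}
where $C$ depends on the data only through $M$.
\end{lemma}

\begin{proof}
Integration of the first equation gives $\iint R_k\le\|u_0\|_1$, since $\partial_\nu u_k\le0$. Testing with $u_k$ gives $\iint(|\nabla u_k|^2+u_kR_k)\le\frac12\|u_0\|_2^2$. Thus
\[
\mathcal E(t)=\frac12\|\nabla u_k(t)\|_2^2+\frac1{m_1+1}\int_\Omega u_kR_k(t)\,dx
\]
satisfies $\int_0^\infty\mathcal E\,dt\le C$. As $v_k^{m_2}$ is nonincreasing in time, integration by parts gives
\[
\int_s^tR_k\,\partial_tu_k\,dt'\ge\frac{[u_kR_k]_s^t}{m_1+1}\qquad\text{for a.e. }x.
\]
Testing with $\partial_tu_k$ now yields $\mathcal E(t)+\int_s^t\|\partial_tu_k\|_2^2\le\mathcal E(s)$ for $0<s<t$. Hence $\mathcal E(\tau)\le C/\tau$, and \eqref{eq:energy} follows.
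\end{proof}

By the Arzel\`a--Ascoli theorem, every sequence $k\to\infty$ has a subsequence along which $u_k\to u$ in $C([\tau,T];L^2(\Omega))$ and weakly in $L^2(0,T;X)\cap H^1(\tau,T;L^2(\Omega))$, for all $0<\tau<T$. We call such a function $u$ a \emph{cluster point}. Along the subsequence, $A_k\to A_u$ in $C([0,T];L^1(\Omega))$. So \eqref{eq:mild} gives
\begin{equation}\label{eq:burn}
v_k(t)\to0\quad\text{in }L^1(\{A_u(t)>0\})\qquad(t>0).
\end{equation}
All of this remains true if the data depend on $k$ and are bounded by $M$.

The next lemma replaces the comparison principle of \cite[Theorem~2.2]{TsP}, whose proof needs Lipschitz reactions.

\begin{lemma}\label{lem:comp}
Let $G\subset\Omega$ be open. Let $w_1,w_2\ge0$ be bounded on $G\times(t_1,t_2)$ and belong to $H^1(G\times(s,t_2))$ for all $s>t_1$. Put $B_i=\int_{t_1}^tw_i^m\,ds$. Suppose that
\[
\partial_tw_1\le\Delta w_1-F_1,\qquad \partial_tw_2\ge\Delta w_2-F_2
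\]
weakly, with $F_i\in L^1$. Suppose also that $(w_1-w_2)_+$ is an admissible test function and tends to zero in $L^2(G)$ as $t\downarrow t_1$. If, for some $\e>0$,
\[
F_1\ge F_2\quad\text{a.e. on }\{w_1>w_2,\ B_1\le B_2+\e\},
\]
then $w_1\le w_2$.
\end{lemma}

\begin{proof}
Let $h=\e/(1+\|w_1\|_\infty^m)$. If $w_1\le w_2$ up to a time $s\ge t_1$, then $B_1\le B_2+\e$ up to time $s+h$. Testing with $(w_1-w_2)_+$ shows that the $L^2$ norm of this function does not increase on $(s,s+h)$. So $w_1\le w_2$ up to time $s+h$, and we iterate.
\end{proof}

On the time scale $1/k$, diffusion is negligible.

\begin{lemma}\label{lem:layer}
For every $L>0$, $(u_k,v_k)(x,s/k)\to(U,V)(x,s)$ uniformly on $\Ob\times[0,L]$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Ob$ and put
\[
a(x,s)=|u_k(x,s/k)-U(x_0,s)|,\qquad b(x,s)=|v_k(x,s/k)-V(x_0,s)|.
\]
By compactness and the continuity of $(U,V)$, it suffices to prove that
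\begin{equation}\label{eq:local}
\sup_{0\le s\le L}(a+b)(x,s)\to0\qquad\text{as }(x,k)\to(x_0,\infty).
\end{equation}
In the Dirichlet case, $a=U(x_0,s)$ on $\partial\Omega$ is nonincreasing in $s$. The barriers below increase in $s$, so they dominate $a$ on $\partial\Omega$ if they do so initially. Let $0<\e<1$.

Suppose first that $UV(x_0,L)>0$. Then $(U,V)(x_0,s)$ stays in a compact subset of $(0,\infty)^2$ for $s\le L$. Hence, weakly,
\[
\partial_sa\le k^{-1}\Delta a+C(a+b),\qquad \partial_sb\le C(a+b).
\]
Choose $\psi\in\mathcal D$ with $\psi\ge(a+b)(\cdot,0)+\e$ and $\psi(x_0)\le2\e$. For large $k$ we have $k^{-1}\Delta\psi\le\psi$. Comparison for this linear cooperative system gives $a,b\le e^{(2C+1)s}\psi$, which proves \eqref{eq:local}.

Suppose next that $UV(x_0,L)=0$. There is $s_1\in[0,L)$ such that $\min\{U,V\}(x_0,s_1)<\e$ and \eqref{eq:local} holds on $[0,s_1]$. Indeed, we take $s_1=0$ if $u_0v_0(x_0)=0$ and use the first case otherwise. For large $k$ we then have $(a+b)(\cdot,s_1)\le\e$ on a fixed neighborhood $G$ of $x_0$. Choose $\psi\in\mathcal D$ with $\psi\ge2\e$, $\psi(x_0)\le3\e$, and $\psi\ge2M$ outside $G$.

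At $s=s_1$, both $a+b$ and one of the two components are at most $\psi$ throughout $\Ob$. For large $k$, this component remains at most $2\psi$ on $[s_1,L]$. For $v_k$ this follows from monotonicity, and for $u_k$ from the barrier $\psi+k^{-1}\|\Delta\psi\|_\infty s$. With $\mu=\min_im_i$, we conclude that
\[
\partial_sa\le k^{-1}\Delta a+C\psi^\mu,\qquad\partial_sb\le C\psi^\mu\qquad(s_1<s<L),
\]
where $C$ is independent of $\e$. Since $\psi^\mu\in\mathcal D$, we obtain $a,b\le\psi+(C+1)(s-s_1)\psi^\mu$ for large $k$. This again proves \eqref{eq:local}.
\end{proof}

For $t\ge L/k$ we have $v_k(t)\le v_k(L/k)$ and $u_k(t)\le S(t-L/k)u_k(L/k)$. Letting $k\to\infty$ and then $L\to\infty$ gives
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}v_k(x,t)\le\hv(x),\qquad u(t)\le S(t)\hu\qquad(t>0)
\end{equation}
for every cluster point $u$. If $\delta<1$, the first bound is uniform on $\Ob\times[\tau,\infty)$, by Dini's theorem.

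When $\delta<1$ we have $m_1<m+1$, and we fix $p$ and $\alpha$ with
\begin{equation}\label{eq:p}
\max\{1,m_1\}<p<m+1,\qquad \alpha=\frac1{p-1}.
\end{equation}
Then $\alpha m>1$, $\alpha p=\alpha+1$, and $u_k^{m_1}\ge M^{m_1-p}u_k^p$.

\section{The regime $\sigma>0$}\label{sec:pos}

Throughout this section $\sigma>0$. Put
\[
z_k=Q(v_k),\qquad N_k=-\partial_tz_k=ku_k^mv_k^{m_2}.
\]
Then $\iint N_k\le C$, and $R_k=u_k^\delta N_k$ where $u_k>0$. Since $m_2>q$, there is $\rho>0$ with
\begin{equation}\label{eq:rho}
\Theta(M,a)^{m_2}\le Ca^{-1-\rho}\qquad(a>0).
\end{equation}

We start with a version of \cite[Lemma~3.1]{Ts} for positive times.

\begin{lemma}\label{lem:cut}
Let $0<\tau<T$. In $L^1(\Omega\times(\tau,T))$, we have $R_k\to0$ if $\delta>0$ and $N_k\to0$ if $\delta<0$. The data may depend on $k$, provided that they are bounded by $M$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Take a smooth $\chi\ge0$ with $\chi=0$ on $[0,\eta/2]$ and $\chi=1$ on $[\eta,\infty)$. Take a smooth $\zeta(t)\ge0$ with $\zeta=0$ for $t\le\tau/2$ and $\zeta=1$ for $t\ge\tau$. Integration by parts in time and \eqref{eq:energy} give
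\[
\iint_{\Omega_T}\zeta\chi(u_k)N_k
\le\iint_{\Omega_T}\bigl(\zeta'\chi(u_k)+\zeta\chi'(u_k)\partial_tu_k\bigr)z_k
\le C\|z_k\ind{\{u_k>\eta/2\}}\|_{L^2(\Omega_T)}.
\]
The right side tends to zero, because $\iint u_k^{m_1}v_k^{m_2}\le C/k$. So the integrals of $N_k$ and $R_k$ over $\{u_k\ge\eta,\ \tau<t<T\}$ tend to zero. On $\{u_k<\eta\}$ we have $R_k\le\eta^\delta N_k$ if $\delta>0$, and $N_k\le\eta^{-\delta}R_k$ if $\delta<0$. This set contributes at most $C\eta^{|\delta|}$, and $\eta$ is arbitrary.
\end{proof}

It remains to control the times between $L/k$ and $\tau$. The lower bound is the delicate one, since for $\delta<0$ a small amount of $v_k$ can absorb a large amount of $u_k$.

\begin{lemma}\label{lem:match}
For every $\e>0$ there are $L,\tau>0$ such that
\[
|u_k-\hu|\le4\e\quad\text{on }\Ob\times[L/k,\tau]
\]
for all large $k$. In particular, $\|u(t)-\hu\|_\infty\to0$ as $t\downarrow0$ for every cluster point $u$.
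\end{lemma}

\begin{proof}
By Dini's theorem, $U(\cdot,L)\le\hu+\e$ for large $L$. Choose $\psi_1\in\mathcal D$ between $\hu+2\e$ and $\hu+3\e$. Lemma~\ref{lem:layer} and the maximum principle give $u_k\le\psi_1+\|\Delta\psi_1\|_\infty t$ for $t\ge L/k$. This proves the upper bound.

Choose $\gamma>0$ with $(1+\rho)(1-\gamma m)>1+\gamma$, and $\psi\in\mathcal D$ between $\hu-3\e$ and $\hu-2\e$. Assume $L^{-\gamma}<\e$, and put
\[
w(x,t)=\psi(x)-\|\Delta\psi\|_\infty t+(kt)^{-\gamma}\qquad(t\ge L/k).
\]
Then $w<\hu-\e$ and $\partial_tw-\Delta w\le-\gamma k(kt)^{-1-\gamma}$. For large $k$, Lemma~\ref{lem:layer} gives $u_k\ge\hu-\e/2$ for $t\le2L/k$. Hence $w\le u_k$ on $[L/k,2L/k]$.

Suppose that $w\le u_k$ on $[L/k,t_1]$, where $t_1\ge2L/k$. Consider a point with $t_1\le t\le2t_1$ and $w(x,t)>0$. Then $\hu(x)>\e$, so $u_k(x,s)\ge\frac12(kt)^{-\gamma}$ for $s\le L/k$. For $L/k\le s\le t/2$,
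\[
u_k(x,s)\ge w(x,s)-w(x,t)\ge(2^\gamma-1)(kt)^{-\gamma}.
\]
Thus $kA_k(x,t)\ge c(kt)^{1-\gamma m}$, with $c$ independent of $L$. If $L$ is large, \eqref{eq:rho} gives
\[
R_k(x,t)\le Ck(kt)^{-(1+\rho)(1-\gamma m)}\le\gamma k(kt)^{-1-\gamma}.
\]
Therefore $(\partial_t-\Delta)(w-u_k)\le0$ a.e. on $\{w>u_k\}$ for $t_1<t<2t_1$. We test with $(w-u_k)_+$, which vanishes on $\partial\Omega$ in the Dirichlet case, and find that $w\le u_k$ up to time $2t_1$. By induction, $w\le u_k$ for all $t\ge L/k$. The lower bound follows for small $\tau$.
\end{proof}

If the layer removes the diffusing component entirely, we need to know that its residue is harmless.

\begin{lemma}\label{lem:trap}
Let $\delta<1$, and suppose that $\hv>0$ on $\supp u_0$. Then $v_k\to\hv$ uniformly on $\Ob\times[\tau,T]$ for $0<\tau<T$.
\end{lemma}

\begin{proof}
The hypothesis gives $\hu\equiv0$. Choose $b>0$ with $\hv>4b$ on $\supp u_0$. Let $\phi$ be the square of a function in $\mathcal D$, with $0\le\phi\le1$, $\phi=0$ on $\{\hv\ge4b\}$, and $\phi=1$ on $\{\hv\le3b\}$. Then $|\nabla\phi|^2\le C\phi$. For $t_k=L/k\le t\le T$, put
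\[
Y=\ell+k(t-t_k)(1-\phi)+kT\phi,\qquad w=C_0Y^{-\alpha},
\]
where $C_0$, $\ell$ and $L$ are positive and will be chosen in this order. We have $|\partial_tY|+|\Delta Y|\le Ck$ and $|\nabla Y|^2\le CkY$. Hence
\[
|\partial_tw-\Delta w|\le CC_0^{1-p}kw^p\ind{\{\phi<1\}}\le kb^{m_2}M^{m_1-p}w^p\ind{\{\hv>3b\}}\quad\text{a.e.}
\]
for a large $C_0$ independent of $\ell$ and $L$.

Let $0<\e<b/2$. Since $Y\ge\ell+k(t-t_k)$ and $\alpha m>1$, we can fix $\ell$ so that
\[
M^{m_4}k\int_{t_k}^Tw^m\,dt\le\e.
\]
By Dini's theorem, we can fix $L$ with $U(\cdot,L)<C_0\ell^{-\alpha}$ and $V(\cdot,L)<\hv+\e$. For large $k$, Lemma~\ref{lem:layer} gives $|v_k(t_k)-\hv|<\e$, and $u_k(t_k)\le w(t_k)$ on $\{\phi=0\}$. The set $\{\phi>0\}$ has positive distance from $\supp u_0$. On it, the Gaussian bound for the heat kernel \cite[Chapter~3]{Da} gives $u_k(t_k)\le Ce^{-ck}$, whereas $w\ge ck^{-\alpha}$. So $u_k(t_k)\le w(t_k)$ everywhere.

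As long as $v_k\ge b$ on $\{\hv\ge3b\}$, scalar comparison gives $u_k\le w$. Then $v_k\ge v_k(t_k)-\e\ge\hv-2\e$, which exceeds $2b$ on that set. By continuity these bounds persist up to $T$. Thus $|v_k-\hv|\le2\e$ on $\Ob\times[t_k,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\sigma>0$ and fixed $t$]
Let $u$ be a cluster point. We identify the limits along the corresponding subsequence. They do not depend on it, so the whole family converges.

Let $\delta>0$. By Lemma~\ref{lem:cut}, $u$ solves the heat equation for $t>0$. Lemma~\ref{lem:match} then gives $u(t)=S(t)\hu$. If $\hu\not\equiv0$, then $A_u>0$ in $\Omega\times(0,\infty)$, and $v_k(t)\to0$ by \eqref{eq:burn}. This always applies when $\delta\ge1$, by \eqref{eq:hat}. If $\hu\equiv0$, then $\{u_0>0\}=\{u_0v_0>0\}$, and (H1) says that $\hv>0$ on $\supp u_0$. In this case $A_u=0$, and Lemma~\ref{lem:trap} gives \eqref{eq:v}.

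Let $\delta=0$. Put $E_0=u_0-Q(v_0)$ and $I(t)=\int_0^tu\,ds$. Since $\partial_t(u_k-z_k)=\Delta u_k$, for every $t>0$ we have
\begin{equation}\label{eq:z}
z_k(t)\overset*\rightharpoonup z(t):=u(t)-E_0-\Delta I(t)\quad\text{in }L^\infty(\Omega).
\end{equation}
In particular, $I(t)\in W^{2,2}_{\rm loc}(\Omega)$. On $\{I(t)>0\}=\{A_u(t)>0\}$ we have $z_k(t)\to0$ by \eqref{eq:burn}. Almost everywhere on $\{I(t)=0\}$ we have $\Delta I(t)=0$, and also $u(t)=0$ by the continuity of $u$ in $L^2$. There $z(t)=-E_0\ge0$, so $z(t)=Q(\hv)$. The one-sided bound \eqref{eq:upper} turns weak convergence on this set into $L^1$ convergence. This proves \eqref{eq:v}. Since $uz=0$, the function $E=u-z$ satisfies $E_+=u$ and solves \eqref{eq:stefan}. In this case $(u_k,z_k)$ solves a system with equal reaction terms, and the result is of the classical type \cite{HHP97,EHHP}.

Let $\delta<0$. On $D_*$ we have $\hu=0$. With $L$ and $\tau$ from Lemma~\ref{lem:match}, it follows that $N_k\le(4\e)^{-\delta}R_k$ on $D_*\times[L/k,\tau]$. Together with Lemma~\ref{lem:cut}, this gives
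\[
\int_{D_*}\bigl(z_k(L/k)-z_k(t)\bigr)\,dx\le C\e^{-\delta}+o(1).
\]
Since $z_k(L/k)\to Q(V(\cdot,L))\ge Q(\hv)$, we deduce from \eqref{eq:upper} that $v_k(t)\to\hv$ in $L^1(\Omega)$. The bound $\iint u_k^{m_1}v_k^{m_2}\le C/k$ now gives $u=0$ on $D_*$. Thus \eqref{eq:v} holds and $u\in L^2(0,T;X_*)$.

Let $\phi\in X_*$ vanish in an open neighborhood $O$ of $\Gamma$. Then $R_k\phi=0$ a.e. outside the compact set
\[
K=\bigl(\overline{\{u_0v_0>0\}}\cap\{\hv=0\}\bigr)\setminus O.
\]
On $K$ we have $\hu\ge c>0$, because $K\cap\Gamma=\emptyset$. For each $s>0$, Lemma~\ref{lem:match} gives $A_k(s)\ge c_s>0$ on $K$ for large $k$. By \eqref{eq:rho}, $R_k\le C_sk^{-\rho}$ on $K\times[s,\infty)$. Consequently
\[
\int_\Omega(u(t)-u(s))\phi\,dx+\int_s^t\!\!\int_\Omega\nabla u\cdot\nabla\phi=0.
\]
We let $s\downarrow0$ and use (H2) to extend the identity to all $\phi\in X_*$. Hence $u=H_*$.
\end{proof}

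We close the section by checking (H2) when $D_*$ has positive upper density at each point of $\Gamma$. It suffices to approximate $0\le\phi\in X_*$. Extend $\phi$ to $H^1(\mathbb R^N)$. Quasi-every point is a Lebesgue point of the extension \cite[Theorem~6.2.1]{AH}, so its precise representative vanishes quasi-everywhere on $\Gamma$. Such a function is an $H^1$ limit of functions $\phi_n\in C_c^\infty(\mathbb R^N\setminus\Gamma)$ \cite[Theorem~9.1.3]{AH}. The functions $\min\{\phi,(\phi_n)_+\}$ belong to $X_*$, vanish near $\Gamma$, and converge to $\phi$.

\section{The regime $\sigma\le0$}\label{sec:neg}

Now $q\ge m_2>0$, and on $D$ we have
\begin{equation}\label{eq:vq}
v_k(t)^{-q}=v_k(s)^{-q}+qk\int_s^tu_k^m\,dt'.
\end{equation}
We first identify the limit of $u_k$. The arguments of \cite[Sections~3 and~4]{Ts} can be adapted for this, with Lemma~\ref{lem:comp} in place of monotonicity in $k$ and Gronwall's inequality.

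\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)} for $\sigma\le0$]
Let $u$ be a cluster point. If $\sigma<0$, then \eqref{eq:vq} gives $R_k\ge ck^{1-m_2/q}u_k^{m_1}$ on $K\times[0,T]$, for compact $K\subset D$ and $k\ge1$. So $u=0$ on $D$ by \eqref{eq:energy}. If $\sigma=0$ and $\delta\le0$, then $-\partial_t\log v_k\le M^{-\delta}R_k$ on $D$, and hence $\int_D\log(v_0/v_k(T))\,dx\le C$. By \eqref{eq:burn} and Fatou's lemma, again $u=0$ on $D$. For $\phi\in X_*$ we have $R_k\phi=0$ and $u_0\phi=\hu\phi$. Passing to the limit in the first equation gives \eqref{eq:fixed}, so $u=H_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Here $q=m_2$, so
\begin{equation}\label{eq:Rk}
R_k=\frac{u_k^{m_1}}{k^{-1}v_0^{-m_2}+m_2A_k}\quad\text{on }D.
\end{equation}
Fix $0<\tau<T$. The functions $G_k(x)=1+\int_{\tau/2}^T|\partial_tu_k|^2\,dt$ are bounded in $L^1(\Omega)$. For a.e. $x$ and each $t\in[\tau,T]$, there is $s\in[\tau/2,\tau]$ with $u_k(x,s)^m\le2A_k(x,t)/\tau$. Integrating $\partial_t(u_k^{(m+2)/2})$ from $s$ to $t$ and using the Cauchy--Schwarz inequality, we get $u_k^{m+2}\le CG_kA_k$ at $(x,t)$. With $\gamma=\min\{1,\delta/(m+2)\}$, it follows that $R_k\le CG_kA_k^{\gamma-1}\partial_tA_k$ where $A_k>0$. Therefore
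\begin{equation}\label{eq:small}
\int_\tau^T\!\!\int_\Omega R_k\ind{\{A_k\le h\}}\le Ch^\gamma\qquad(h>0).
\end{equation}

Let $u$ be a cluster point. Let $\chi$ be continuous and nondecreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. By \eqref{eq:Rk}, $R_k\chi(A_k/h)\to\mathcal F[u]\chi(A_u/h)$ boundedly and in measure on $\Omega_T$. Let $h\downarrow0$. Then \eqref{eq:energy} gives $\mathcal F[u]\in L^1(\Omega_T)$, and \eqref{eq:small} gives $R_k\to\mathcal F[u]$ in $L^1(\Omega\times(\tau,T))$. In view of \eqref{eq:upper}, $u$ is a weak solution of \eqref{eq:memory}.

Let $w$ be any weak solution, and put $\e=(m_2kM^{m_2})^{-1}$. Since $w=0$ a.e. on $\{A_w=0\}$, formula \eqref{eq:Rk} gives $\mathcal F[w]\ge R_k$ a.e. on $\{w>u_k,\ A_w\le A_k+\e\}$. Also $\hu\le u_0$. Lemma~\ref{lem:comp} yields $w\le u_k$, and hence $w\le u$. So every cluster point is the greatest weak solution, and the whole family converges.

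Finally, $u_k$ solves the heat equation in $\Omega\setminus\overline D$, so $u(t)\rightharpoonup u_0$ there as $t\downarrow0$. If $|\partial D\cap\{u_0>0\}|=0$, this gives $\liminf_{t\downarrow0}\int_\Omega u(t)\ge\int_\Omega\hu$. Together with \eqref{eq:upper}, it shows that $u(t)\to\hu$ in $L^2(\Omega)$.
\end{proof}

We come to the limit of $v_k$ for $\delta<1$. Where $A_u=0$ we know only that $A_k\to0$, whereas $v_k$ depends on $kA_k$. The next lemma closes this gap on a ball. Its threshold is polynomial in the radius, which will be essential. The proof is an iteration of De Giorgi type based on the Keller--Osserman barrier \cite{Ke,Os}. A finite iteration of this barrier appears in \cite[Section~3]{Ts} for $\sigma<0$.

\begin{lemma}\label{lem:shield}
Let $\delta<1$, let $K\subset D$ be compact, and let $T>0$. There are $c_0,n>0$ with the following property. If $B_R(x_0)\subset K$, $0<T'\le T$, and
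\[
\sup_{B_R(x_0)}A_k(\cdot,T')\le c_0R^n\quad\text{for all large }k,
\]
then $v_k(T')\to\hv$ uniformly on $B_{R/2}(x_0)$.
\end{lemma}

\begin{proof}
On $K$ we have $\hu=0$ and $\hv\ge2b$ for some $b>0$. Let $\eta>0$. By Dini's theorem and Lemma~\ref{lem:layer}, there is $L$ such that, with $t_k=L/k$ and $k$ large,
\[
u_k(t_k)\le\eta,\qquad v_k(t_k)\ge b,\qquad|v_k(t_k)-\hv|\le\eta\qquad\text{on }K.
\]
Let $B^j$ be the ball with center $x_0$ and radius $(1+2^{-j})R/2$, and put
\[
a_j=\frac1k+\sup_{B^j}\int_{t_k}^{T'}u_k^m\,dt.
\]
The constants below do not depend on $j$, $R$, $\eta$ or $T'$. By \eqref{eq:vq}, $kv_k^{m_2}\ge M^{m_2-q}kv_k^q\ge c/a_j$ on $B^j\times(t_k,T')$. Hence, on this cylinder,
\[
\partial_tu_k\le\Delta u_k-\frac c{a_j}u_k^p.
\]

Let $x_1\in B^{j+1}$ and $d=2^{-j-2}R$, so that $B_d(x_1)\subset B^j$. Let $y$ solve $y'=-(c/a_j)y^p$ with $y(t_k)=\eta$, and put
\[
\Phi(x)=C(a_jd^2)^\alpha\bigl(d^2-|x-x_1|^2\bigr)^{-2\alpha}.
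\]
For large $C$ we have $\Delta\Phi\le(c/a_j)\Phi^p$ in $B_d(x_1)$. As $(y+\Phi)^p\ge y^p+\Phi^p$, the sum $y+\Phi$ is a supersolution, and it is infinite on $\partial B_d(x_1)$. Thus $u_k(x_1,t)\le y(t)+C(a_j/d^2)^\alpha$. Since $\int_{t_k}^\infty y^m\,dt=Ca_j\eta^{m+1-p}$, we obtain
\begin{equation}\label{eq:rec}
a_{j+1}-\frac1k\le C_1a_j\bigl(\eta^{m+1-p}+R^{-2\alpha m}4^{\alpha mj}a_j^\kappa\bigr),\qquad\kappa=\alpha m-1>0.
\end{equation}

Define $\theta\in(0,1)$, $c_0$, $n$ and $a_*$ by
\[
4^{\alpha m}\theta^\kappa=\frac12,\qquad C_1(2c_0)^\kappa=\frac\theta3,\qquad n=\frac{2\alpha m}\kappa,\qquad a_*=2c_0R^n.
\]
Take $\eta$ so small that $C_1\eta^{m+1-p}\le\theta/3$. If $a_j\le a_*\theta^j$, then \eqref{eq:rec} gives
\begin{equation}\label{eq:rec2}
a_{j+1}-\frac1k\le a_*\theta^j\Bigl(C_1\eta^{m+1-p}+\frac\theta3\,2^{-j}\Bigr)\le\frac23a_*\theta^{j+1}.
\end{equation}
Let $J$ be the largest integer with $a_*\theta^J\ge3/k$; it tends to infinity with $k$. By hypothesis, $a_0\le a_*$ for large $k$. Induction with \eqref{eq:rec2} gives $a_j\le a_*\theta^j$ for $j\le J$. Since $a_*\theta^J<3/(\theta k)$, the case $j=J$ of \eqref{eq:rec2} yields
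\[
k\sup_{B_{R/2}(x_0)}\int_{t_k}^{T'}u_k^m\,dt\le ka_{J+1}-1\le C\eta^{m+1-p}+2^{-J}.
\]
By the second equation, $|v_k(T')-\hv|\le\eta+C\eta^{m+1-p}+o(1)$ on $B_{R/2}(x_0)$. The lemma follows on letting $\eta\downarrow0$.
\end{proof}

In dead-core problems, the zero set is usually controlled through matching growth and nondegeneracy estimates; see, for example, \cite{dSS}. We need no sharp growth estimate. Instead we use the classical fact that a nonnegative subharmonic function vanishes to infinite order at a density point of its zero set.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Fix $t>0$ and put $I=\int_0^tu\,ds$. The sets $\{I=0\}$ and $\{A_u(t)=0\}$ agree up to a null set. Let $x_0\in D$ be a density point of this set, and let $K\subset D$ be a closed ball centered at $x_0$. For $B_R=B_R(x_0)\subset K$, put
\[
h(R)=\limsup_{k\to\infty}\,\sup_{B_R}\int_0^tu_k\,ds,\qquad
\vartheta(R)=\frac{|B_R\cap\{I>0\}|}{|B_R|}.
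\]
Given $\eta>0$, choose $L$ as in the preceding proof. For large $k$, the first equation gives
\[
\Delta\int_{L/k}^tu_k\,ds\ge-u_k(L/k)\ge-\eta\quad\text{in the interior of }K.
\]
If $B_{2R}\subset K$, the mean value inequality therefore yields
\[
\sup_{B_R}\int_0^tu_k\,ds\le\frac{ML}k+C\eta R^2+\frac{2^N}{|B_{2R}|}\int_{B_{2R}}\int_0^tu_k\,ds\,dx.
\]
Let $k\to\infty$ and then $\eta\downarrow0$. Since $I\le h(2R)$ a.e. in $B_{2R}$, we find
\[
h(R)\le2^N\vartheta(2R)\,h(2R).
\]
As $\vartheta(R)\to0$, the nondecreasing function $h$ tends to zero faster than every power of $R$.

Take $c_0$ and $n$ from Lemma~\ref{lem:shield} with $T=t+1$. Since $A_k(t)\le C(\int_0^tu_k\,ds)^{\min\{1,m\}}$, there is $R>0$ such that $\sup_{B_R}A_k(t)\le c_0R^n/2$ for large $k$. As $\partial_tA_k\le M^m$, the lemma applies with some $T'>t$. So $v_k(T')\to\hv>0$ uniformly on $B_{R/2}$, and \eqref{eq:burn} gives $B_{R/2}\subset Z(T')$. By \eqref{eq:upper} and monotonicity in time, $v_k\to\hv$ uniformly on $B_{R/2}\times[\tau,T']$ for every $\tau>0$.

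In particular, $Z(t)$ contains every density point of $\{A_u(t)=0\}$ in $D$. Lebesgue's density theorem gives $A_u(t)>0$ a.e. in $D\setminus Z(t)$. Conversely, each point of $Z(t)$ is such a density point. Hence $\mathcal Z$ is open, and the convergence is locally uniform there. Finally, on any ball $B_R\Subset D$ the hypothesis of Lemma~\ref{lem:shield} holds for small $T'$. Thus $\bigcup_{t>0}Z(t)=D$.
\end{proof}

For $\delta=1$, the function $W_k=k^{1/m}u_k$ satisfies
\begin{equation}\label{eq:W}
\partial_tW_k=\Delta W_k-W_k^{m+1}v_k^{m_2},\qquad v_k=\Theta(v_0,A_{W_k}),\qquad W_k(0)=k^{1/m}u_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Fix $k<l$. Both $W_k$ and $W_l$ satisfy $\Delta W-CW\le\partial_tW\le\Delta W$, with $C$ depending on $l$. In particular, they are positive in $\Omega\times(0,\infty)$. Suppose that $W_k\le W_l$ on $[0,s]$, where $s\ge0$. Then $v_l\le v_k$ on $[0,s]$, so $Y=W_l-W_k$ satisfies $\partial_tY\ge\Delta Y-CY$ there. Since $Y(0)$ is a positive multiple of $W_k(0)$, we get $Y(s)\ge cS(s)W_k(0)\ge cW_k(s)$. For $t\ge s$, it follows that
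\[
W_l(t)\ge e^{-C(t-s)}S(t-s)W_l(s)\ge(1+c)e^{-C(t-s)}W_k(t).
\]
Thus the ordering extends beyond $s$, and it holds for all times. Monotone convergence gives the limits $W_*$ and $V_*$, with $V_*<v_0$ on $D$ for $t>0$. By \eqref{eq:upper} and \eqref{eq:hat}, $V_*=0$ on $\{u_0>0\}$.

On a ball $B_R(x_0)\Subset D_0$, where $v_0\ge b>0$, we use the barrier from the proof of \cite[Theorem~1.2]{Ts}. Let $\lambda=1-m_2/q>0$ and
\[
\Phi=C_0\bigl(R^2-|x-x_0|^2\bigr)^{-2/(m\lambda)}.
\]
Given $T$, for large $C_0$ we have $\Phi\ge1$ and
\[
F_2:=\Phi^{m+1}\Theta(b,1+T\Phi^m)^{m_2}\ge c\Phi^{1+m\lambda}\ge\Delta\Phi.
\]
Apply Lemma~\ref{lem:comp} on slightly smaller balls, with $w_1=W_k$, $w_2=\Phi$ and $\e=1$. It gives $W_k\le\Phi$ for $t\le T$. So $W_k$ is locally bounded on $D_0\times[0,\infty)$, uniformly in $k$, and vanishes there at $t=0$. Interior parabolic estimates give locally uniform convergence. Hence $V_*>0$ on $D_0$, and we can pass to the limit in \eqref{eq:W} there.
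\end{proof}

In the remaining cases the immobile component disappears. We cannot use \eqref{eq:burn} for this, since $u$ may vanish identically. For $\delta>1$ we follow \cite[Section~3]{Ts}. For $\delta=1$ we propagate a lower bound along a chain of balls, as in \cite{TsP}, but with different barriers.

\begin{lemma}\label{lem:wipe}
If $\delta>1$, or if $\delta=1$ and $\sigma=0$, then $v_k\to0$ locally uniformly in $\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
For $\delta>1$ and $k\ge1$, scalar comparison gives
\[
u_k\ge k^{-1/(m_1-1)}e^{-Ct}S(t)u_0,\qquad C=M^{m_1+m_2-1}.
\]
Since $m_1-1>m$, we have $kA_k\to\infty$ locally uniformly, and the claim follows.

Let $\delta=1$ and $\sigma=0$. It suffices to show that $W_k\to\infty$ locally uniformly. Put $\beta=1/m_2$ and $\e=\beta M^{-m_2}/2$, so that $v_k^{m_2}\le\beta/(2\e+A_{W_k})$. By Lemma~\ref{lem:comp}, $W_k$ dominates any regular $w\ge0$ that satisfies
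\begin{equation}\label{eq:sub}
\partial_tw\le\Delta w-\frac{\beta w^{m+1}}{\e+\int_{t_1}^tw^m\,ds}
\end{equation}
in a cylinder starting at time $t_1$ and lies below $W_k$ on its parabolic boundary.

Take a ball $B\Subset\Omega$ on which $u_0\ge c>0$. Let $\phi$ be its first Dirichlet eigenfunction, with maximum $1$ and eigenvalue $\lambda$. Let $y_0=ck^{1/m}$, and define $y$ and $Y$ by
\[
y=y_0e^{-\lambda t}(1+Y/\e)^{-\beta},\qquad Y'=y^m,\qquad Y(0)=0.
\]
Then $y'=-\lambda y-\beta y^{m+1}/(\e+Y)$. Since $\phi^m/(\e+\phi^mY)\le1/(\e+Y)$, the function $y\phi$ satisfies \eqref{eq:sub} with $t_1=0$. Moreover, $(1+Y/\e)^{1+\beta m}\le1+Cty_0^m$. For large $k$ and $t\le T$, we conclude that
\[
W_k\ge y\phi\ge c_Ty_0^{1/(1+\beta m)}\phi\quad\text{in }B.
\]

Suppose now that $W_k\to\infty$ uniformly on $\overline{B_r(x_0)}\times[\tau,T]$ for all $0<\tau<T$. Let $R>r$ with $B_R(x_0)\subset\Omega$, and let $h>0$. For $t_1\in[h,T]$ and $\Lambda>0$, put
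\[
\omega=\frac{R-r}h,\qquad\xi=r+\omega(t-t_1)-|x-x_0|,\qquad w=\Lambda\xi_+^n
\]
on $\{r<|x-x_0|<R\}\times(t_1,t_1+h)$. Then $\int_{t_1}^tw^m\,ds=w^m\xi_+/(\omega(nm+1))$ and $\xi\le R$. So \eqref{eq:sub} holds provided that $n>2$ and
\[
n\omega+\beta\omega(nm+1)+\frac{n(N-1)}r\le\frac{n(n-1)}R.
\]
We fix such an $n$, which is independent of $\Lambda$ and $t_1$. The function $w$ vanishes initially and on the outer sphere. On the inner sphere, $w\le\Lambda R^n\le W_k$ for large $k$, uniformly in $t_1$. Hence
\[
W_k(x,t_1+h)\ge\Lambda(R-|x-x_0|)^n
\]
in the annulus. As $\Lambda$, $h$ and $T$ are arbitrary, $W_k\to\infty$ locally uniformly in $B_R(x_0)\times(0,\infty)$. Starting from $B$ and using the connectedness of $\Omega$, we reach every point.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We have shown in every case that the cluster point is unique. So $u_k\to u$ in $C([\tau,T];L^r(\Omega))$. For $\sigma>0$, formula \eqref{eq:v} was proved in Section~\ref{sec:pos}. For $\sigma\le0$ and $\delta<1$, it follows from Theorem~\ref{thm:zero} and \eqref{eq:burn}, since $v_k=\hv=0$ outside $D$. For $\sigma\le0$ and $\delta\ge1$, it follows from Theorem~\ref{thm:star} and Lemma~\ref{lem:wipe}.

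Each $v_k$ is nonincreasing in time. Its convergence is therefore uniform on every compact interval on which $v$ is continuous with values in $L^1(\Omega)$. Only three cases have a limit that can depend on $t>0$.

In case (ii), $Q(v)$ is monotone and, by \eqref{eq:z}, weakly continuous. It is thus continuous in $L^1$. For $\sigma=0$ and $0<\delta<1$, left continuity follows from $\{A_u(t)=0\}=\bigcap_{s<t}\{A_u(s)=0\}$. Right continuity follows from $Z(t)=\bigcup_{s>t}Z(s)$, which holds because $\mathcal Z$ is open. For $\delta=1$ and $\sigma<0$, Theorem~\ref{thm:star} shows that $V_*(x,\cdot)$ is continuous on $(0,\infty)$ for $x\in\Omega$ outside $D\cap\partial\{u_0>0\}$.

Finally, let the data be segregated. If $v(0+)=v_0$, the same monotonicity argument applies on $[0,T]$. Moreover, $u_k(t)\le S(t)u_0$, and $u_k$ solves the heat equation in $\Omega\cap\{u_0>0\}$. Testing with cutoff functions supported in this set shows that $\sup_k\|u_k(t)-u_0\|_1\to0$ as $t\downarrow0$. So the convergence of $u_k$ is uniform on $[0,T]$ as well.
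\end{proof}

\section{Failure of convergence}\label{sec:fail}

Let $\sigma>0$, $\delta<1$ and $\delta\ne0$. The examples rest on the nonlinearity of $P$. If the data oscillate on a scale much shorter than $k^{-1/2}$, diffusion averages $u_0$ before the reaction starts. The component that loses at every point in \eqref{eq:ode} can then survive. We place such oscillations in spherical shells.

\begin{lemma}\label{lem:osc}
Let $\Sigma\subset\Omega$ be a closed spherical shell, let $a,b\in C_c(\Omega)$ be nonnegative and vanish on $\Sigma$, and let $\e>0$. There are functions $f_k,g_k\in C_c(\operatorname{int}\Sigma)$, with values in $[0,\e]$, such that
\begin{equation}\label{eq:notie}
\begin{aligned}
Q(g_k)&>P(f_k)\quad\text{on }\supp f_k&&\text{if }\delta>0,\\
P(f_k)&>Q(g_k)\quad\text{on }\supp g_k&&\text{if }\delta<0.
\end{aligned}
\end{equation}
Moreover, any solutions $(u_k,v_k)$ with rate $k$ and data $(a+f_k,b+g_k)$ have the following property. If $\delta>0$, then $v_k(1)\to0$ in $L^1(\Omega)$. If $\delta<0$, then every cluster point of $u_k$ vanishes on $\Sigma'\times(0,\infty)$, where $\Sigma'\Subset\operatorname{int}\Sigma$ is an open concentric shell.
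\end{lemma}

\begin{proof}
Fix $\Sigma'$, and fix $h\in(0,\e]$ with $2P(h)\le Q(\e)$. Take $\zeta,\tilde\zeta\in C_c^\infty(\operatorname{int}\Sigma)$ with values in $[0,1]$, such that $\zeta=1$ on $\Sigma'$ and $\tilde\zeta=1$ on $\supp\zeta$. For small $\theta>0$, take continuous $\mathbb Z^N$-periodic functions $\chi,\tilde\chi$ with values in $[0,1]$ and means $\theta$ and $2\theta$, such that $\tilde\chi=1$ on $\supp\chi$. Put
\[
\xi_k(x)=\zeta(x)\chi(n_kx),\qquad\tilde\xi_k(x)=\tilde\zeta(x)\tilde\chi(n_kx).
\]
Here $n_k\ge k$ is so large that $S(k^{-2})\tilde\xi_k\le3\theta$. This is possible because $\tilde\zeta\tilde\chi(n\,\cdot)\rightharpoonup2\theta\tilde\zeta$ as $n\to\infty$, and $S(t):L^2(\Omega)\to C(\Ob)$ is compact. Define
\[
\begin{aligned}
f_k&=h\xi_k,& Q(g_k)&=2P(h)\tilde\xi_k&&\text{if }\delta>0,\\
f_k&=h\tilde\xi_k,& Q(g_k)&=\tfrac12P(h)\xi_k&&\text{if }\delta<0.
\end{aligned}
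\]
Then \eqref{eq:notie} holds, since $\tilde\xi_k=1$ on $\supp\xi_k$.

We have $u_k(t)\le S(t)a+hS(t)\tilde\xi_k$, and $S(t)a\to0$ uniformly on $\Sigma$ as $t\downarrow0$. Hence, for all sufficiently small $\tau>0$,
\begin{equation}\label{eq:avg}
u_k\le4h\theta\quad\text{on }\Sigma\times[k^{-2},\tau].
\end{equation}
The integrals of $R_k$ and $N_k$ over $0<t<k^{-2}$ are $O(1/k)$. For $0\le\psi\in C_c^\infty(\operatorname{int}\Sigma)$, the first equation gives
\begin{equation}\label{eq:bal}
\Bigl|\int_\Omega u_k(\tau)\psi+\iint_{\Omega_\tau}R_k\psi-\int_\Omega f_k\psi\Bigr|\le C_\psi\tau.
\end{equation}
Let $u$ be a cluster point.

Let $\delta>0$. By \eqref{eq:avg},
\[
\iint_{\Omega_\tau}R_k\zeta\le(4h\theta)^\delta\int_\Omega Q(g_k)\zeta+o(1).
\]
Then \eqref{eq:bal} yields
\[
\int_\Omega u(\tau)\zeta\ge h\theta\int_\Omega\zeta^2-C\theta^{1+\delta}-C\tau,
\]
with $C$ independent of $\theta$. If $\theta$ is small enough, the right side is positive for all small $\tau$. By Lemma~\ref{lem:cut}, $u$ solves the heat equation for $t>0$, so it is positive in $\Omega\times(0,\infty)$. This holds for every cluster point, and \eqref{eq:burn} gives $v_k(1)\to0$.

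Let $\delta<0$. By \eqref{eq:avg} and \eqref{eq:bal},
\[
\int_\Omega z_k(\tau)\psi\ge\int_\Omega Q(g_k)\psi-(4h\theta)^{-\delta}\Bigl(\int_\Omega f_k\psi+C_\psi\tau\Bigr)-o(1).
\]
By Lemma~\ref{lem:cut}, we may replace $z_k(\tau)$ by $z_k(T)$ for any fixed $T>\tau$. Let $z$ be a weak-$*$ limit of $z_k(T)$ along a further subsequence. Taking $\psi$ supported in $\Sigma'$ and letting $\tau\downarrow0$, we obtain
\[
z\ge\tfrac12P(h)\theta-2h\theta(4h\theta)^{-\delta}>0\quad\text{a.e. in }\Sigma',
\]
provided that $\theta$ is small. On the other hand, $\iint u_k^{m_1}v_k^{m_2}\le C/k$ and monotonicity in time imply that $u_kz_k(T)\to0$ in $L^1(\Omega_T)$. So $uz=0$, and $u=0$ on $\Sigma'\times(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Choose $B=B_R(x_0)$ with $B_{2R}(x_0)\Subset\Omega$, and consider the disjoint shells
\[
\Sigma_i=\bigl\{(1+4^{-i})R\le|x-x_0|\le(1+2\cdot4^{-i})R\bigr\}\qquad(i\ge1).
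\]
If $\delta>0$, take $a_0=0$ and a nonzero $0\le b_0\in C_c(B)$, and put $3\mu=\int_Bb_0$. If $\delta<0$, take $b_0=0$ and a nonzero $0\le a_0\in C_c(\Omega\setminus\overline{B_{2R}(x_0)})$, and put $3\mu=\int_BS(1)a_0$. In both cases $\mu>0$. We construct data $(a_i,b_i)$ inductively. The pair $(a_{i+1},b_{i+1})$ is obtained by adding to $(a_i,b_i)$ a pair from Lemma~\ref{lem:osc}, with $\Sigma=\Sigma_{i+1}$ and $\e=\e_{i+1}<\mu/|B|$.

Suppose that $(a_i,b_i)$ has been constructed. By \eqref{eq:notie}, these data have $\Gamma=\emptyset$. If $\delta>0$, then $\hv>0$ on $\supp a_i$ and $\hv=b_0$ in $B$. So $J_k\to3\mu$ by Lemma~\ref{lem:trap}, or trivially if $a_i=0$. If $\delta<0$, then $\hv=0$ and $D_*=\emptyset$. Theorem~\ref{thm:main} gives $u(1)=S(1)\hu\ge S(1)a_0$, so $\lim J_k\ge3\mu$. These conclusions hold for every choice of solutions. Hence there is $k_i>i$ such that
\begin{equation}\label{eq:high}
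J_{k_i}>2\mu\quad\text{for every solution with data }(a_i,b_i).
\end{equation}

Next consider solutions with the data $(a_i+f_k,b_i+g_k)$ of Lemma~\ref{lem:osc}. If $\delta>0$, then $J_k\to0$. If $\delta<0$, let $B'\supset B$ be a concentric ball with $\partial B'\subset\Sigma'$; then $a_i=0$ on $B'$. Every cluster point $u$ is a subsolution of the heat equation, vanishes near $\partial B'$, and satisfies $u(t)\le S(t)a_i+\e_{i+1}$. Testing with $(u-\e_{i+1})_+\ind{B'}$ gives $u\le\e_{i+1}$ in $B'$. Thus $\limsup J_k<\mu$ in both cases. We can therefore choose $k_i'>i$ so that, with $(a_{i+1},b_{i+1})=(a_i+f_{k_i'},b_i+g_{k_i'})$,
\begin{equation}\label{eq:low}
J_{k_i'}<\mu\quad\text{for every solution with data }(a_{i+1},b_{i+1}).
\end{equation}

Properties \eqref{eq:high} and \eqref{eq:low} persist under small uniform perturbations of the data. To see this, fix the rate and take uniformly convergent data. The reaction terms are bounded, so the integrals in \eqref{eq:mild} are relatively compact in $C(\Ob\times[0,T])$. A subsequence of any corresponding solutions therefore converges to a solution with the limiting data.

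Let $r_i>0$ be such that \eqref{eq:high}, and \eqref{eq:low} with index $i-1$ if $i\ge1$, persist within distance $r_i$ of $(a_i,b_i)$. This number is known before $\e_{i+1}$ is chosen. We require in addition that
\[
\e_{i+1}<2^{-i-1}\min\{r_0,\dots,r_i\}.
\]
Then $(a_i,b_i)$ converges uniformly to nonnegative data $(u_0,v_0)\in C_c(\Omega)^2$, which lie within $r_i$ of $(a_i,b_i)$ for every $i$. For these data, $J_{k_i}>2\mu$ and $J_{k_i'}<\mu$ for all $i$. Since $k_i,k_i'\to\infty$, the family $J_k$ has no limit.
\end{proof}

\end{document}
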